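# Measuring the multipartite concurrence of mixed states with a single observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the multipartite concurrence of any state of rank at most $r$ can be measured to accuracy $\varepsilon$ by detecting one observable on $O(r^2\varepsilon^{-2}\ln(2/\varepsilon))$ copies, whatever the number and the dimensions of the subsystems. This number of copies is optimal up to logarithmic factors, and the scheme tolerates states that are only close to rank $r$. We also show that, at fixed rank, the concurrence is an exact function of finitely many factorizable expectation values, whose number does not depend on the size of the system.

---

*Introduction.*— Concurrence was introduced for two qubits [1] and later extended to any number of finite-dimensional subsystems [2]. Aolita and Mintert [3] showed that for a pure state it is fixed by one factorizable observable on two copies,

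$$C_N(\psi)=2\sqrt{1-\langle\psi\otimes\psi|\Pi|\psi\otimes\psi\rangle},\qquad \Pi=P^1_+\otimes\dots\otimes P^N_+ . \tag{1}$$

Here $P_+^j$ projects onto the symmetric subspace of the two copies of subsystem $j$. The two-qubit case was demonstrated with photons [4], and $\Pi$ also underlies the product test [5] and the concentratable entanglement [6]. The cost of this measurement depends neither on $N$ nor on the local dimensions.

For mixed states Eq. (1) fails: on the separable, equal mixture of $|0\dots0\rangle$ and $|1\dots1\rangle$ it returns more than 1. The mixed-state concurrence is instead a minimum over all pure-state decompositions. Two-copy observables bound it from above and below [7], but the gap does not close as data accumulate. Multicopy schemes give its value for two qubits [8]. Hierarchies of convex programs approximate convex roofs of a given density matrix [9].

To our knowledge, the best general method for an unknown state of rank $r$ is therefore tomography, with $O(r\dim\mathcal H/\varepsilon^2)$ copies [10]. This is exponential in $N$. Random dimension reduction removes $\dim\mathcal H$ for properties that are invariant under global isometries [11], but entanglement is not such a property. A local reduction has been used to test separability in Frobenius distance [12].

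In this paper we replace $\dim\mathcal H$ by $r$, up to a factor $\ln(2/\varepsilon)$, with a single observable (Theorem 1). We then relax the rank assumption (Theorem 2) and show that the number of copies is nearly optimal (Theorem 3). Finally, we extend Eq. (1) to an exact formula in factorizable observables at every rank (Theorem 4).

*Representation of concurrence as a minimax.*— We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert–Schmidt and trace norms. For $v\in\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_N$, put

$$c(v)=2\|(\mathbb 1-\Pi)\,v\otimes v\| .$$

This function agrees with Eq. (1) on unit vectors and satisfies $c(av)=|a|^2c(v)$ and $c(v)\le2\|v\|^2$. For a matrix $Y$ with columns in $\mathcal H$, let $c(Y)$ be the sum of $c$ over the columns. Since $\|v\otimes v-w\otimes w\|\le(\|v\|+\|w\|)\|v-w\|$, the Cauchy–Schwarz inequality gives

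$$|c(Y)-c(Y')|\le2(\|Y\|_2+\|Y'\|_2)\,\|Y-Y'\|_2 . \tag{2}$$

For any linear map $\Psi$ with $\Psi\Psi^\dagger=\varrho$, the concurrence of $\varrho$ is [2, 13]

$$C_N(\varrho)=\min_{YY^\dagger=\varrho}c(Y)=\min_{UU^\dagger=\mathbb 1}c(\Psi U)\ \in[0,2], \tag{3}$$

where $U$ has any finite number of columns. Note that $\|\Psi U\|_2\le\|U\|$ for every matrix $U$.

Let $\varrho$ have rank at most $r$, so that we can take $\Psi:\mathbb C^r\to\mathcal H$. Carathéodory's theorem only guarantees an optimal $U$ with $r^2$ columns, that is, with order $r^3$ parameters. We reduce this to order $r^2$ by imposing $UU^\dagger=\mathbb 1$ only on average, with a Lagrange multiplier. Such multipliers are familiar from witness-based bounds on convex roofs [14].

We use the Kadison–Singer partition theorem of Marcus, Spielman and Srivastava [15, Corollary 1.5]. It states that if $\sum_iu_iu_i^\dagger=\mathbb 1$ and all $\|u_i\|^2\le\gamma$, then for every positive integer $h$ the vectors can be split into $h$ classes, each satisfying $\|\sum u_iu_i^\dagger\|\le(h^{-1/2}+\gamma^{1/2})^2$.

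**Lemma 1.** Let $m=8r$. Let $\mathcal U$ be the set of $r\times m$ matrices with $\|U\|\le1$, and $\mathcal W$ the set of Hermitian $r\times r$ matrices with $\|W\|_1\le4$. Then

$$C_N(\varrho)=\max_{W\in\mathcal W}\ \min_{U\in\mathcal U}f(U,W),\qquad f(U,W)=4c(\Psi U)+\mathrm{Tr}\big[W(\mathbb 1-4UU^\dagger)\big]. \tag{4}$$

*Proof.* Let $u_i$ be the nonzero columns of an optimal matrix in Eq. (3), and choose an integer $h$ with $h\|u_i\|^2\ge1$ for all $i$. Replace $u_i$ by $k_i=\lceil h\|u_i\|^2\rceil$ copies of $u_i/\sqrt{k_i}$. This changes neither $\sum uu^\dagger$ nor the cost, and all squared norms now lie in $[1/(2h),1/h]$.

The partition theorem gives $h$ classes with $\|\sum uu^\dagger\|\le4/h$. Each class has trace at most $4r/h$, so it contains at most $8r$ vectors. Multiplying by $\sqrt h/2$ and padding with zero columns, we obtain $U_1,\dots,U_h\in\mathcal U$ with

$$\frac1h\sum_l4U_lU_l^\dagger=\mathbb 1,\qquad\frac1h\sum_l4c(\Psi U_l)=C_N(\varrho).$$

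Hence $\min_Uf(U,W)\le C_N(\varrho)$ for every $W$.

For the converse, apply the minimax theorem to $\mathcal W$ and the compact convex hull of the pairs $(4c(\Psi U),4UU^\dagger)$. The max-min in Eq. (4) then equals the minimum of $y+4\|\mathbb 1-M\|$ over points $(y,M)$ of this hull. Any such point has the form $(c(\Psi X),XX^\dagger)$, where $X$ consists of blocks $2\sqrt{p_l}\,U_l$ placed side by side and the $p_l$ are probabilities.

Put $\gamma=\|\mathbb 1-M\|$. If $\gamma\ge1/2$, then $y+4\gamma\ge2\ge C_N(\varrho)$. Otherwise $X'=M^{-1/2}X$ is admissible in Eq. (3), and

$$\|X'\|=1,\qquad\|X\|\le2,\qquad\|X-X'\|\le\|M^{1/2}-\mathbb 1\|\le2\gamma/3 .$$

Equation (2) then gives $C_N(\varrho)\le c(\Psi X')\le y+4\gamma$. ∎

*$C_N$ in terms of a single observable.*— We now turn Eq. (4) into a measurement.

**Theorem 1.** Let $0<\varepsilon\le1$, $0<\eta<1$ and

$$n\ge10^4\,\varepsilon^{-2}\big[r^2\ln(5000/\varepsilon)+\ln(2/\eta)\big].$$

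There is an observable $\hat C$ on $\mathcal H^{\otimes n}$ such that, for every $\varrho$ of rank at most $r$, one measurement of $\hat C$ on $\varrho^{\otimes n}$ yields $C_N(\varrho)$ to within $\varepsilon$ with probability at least $1-\eta$.

*Proof.* Put $\theta=\varepsilon/50$ and $L=16r^2\ln(100/\theta)$. In Steps 1 and 2 we suppose that we hold $n$ copies of an unknown purification $|\Psi\rangle=\sum_k\Psi e_k\otimes e_k\in\mathcal H\otimes\mathbb C^r$, and $\langle\cdot\rangle$ denotes the expectation in $|\Psi\rangle^{\otimes n}$. Step 3 removes this assumption.

**Step 1: one matrix $U$.** Let $U\in\mathcal U$ have columns $u_1,\dots,u_m$. Measure the reference $\mathbb C^r$ of each copy with the effects $|\bar u_i\rangle\langle\bar u_i|$, completed by an effect with label 0. The bar denotes complex conjugation. Label $i\ge1$ occurs with probability $\|\Psi u_i\|^2$ and leaves the system in the normalized state $\Psi u_i/\|\Psi u_i\|$, whose concurrence we call $c_i$. We set $c_0=0$.

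For each $i\ge1$, arrange the $n_i$ copies with that label in $\ell_i=\lfloor n_i/2\rfloor$ pairs, and measure $\Pi$ on each pair. Let $K_i$ be the number of pairs with outcome 0, and put

$$S=4\sum_{i=1}^m\sqrt{\ell_iK_i}.$$

Given the labels, the $K_i$ are independent binomial variables with parameters $\ell_i$ and $c_i^2/4$. For $\ell_i>0$, write $y=\sqrt{K_i/\ell_i}-c_i/2$, so that $4\sqrt{\ell_iK_i}-2\ell_ic_i=4\ell_iy$. Each of the $\ell_i+1$ values of $K_i$ has probability at most

$$\exp\big[-\ell_iD(K_i/\ell_i\,\|\,c_i^2/4)\big]\le e^{-\ell_iy^2},$$

because the relative entropy obeys $D(p\|q)\ge(\sqrt p-\sqrt q)^2$. As $4sy-y^2\le4s^2$ for all real $s$, we find

$$\mathbb E\big[e^{s(S-2\sum_i\ell_ic_i)}\,\big|\,\text{labels}\big]\le\prod_i(\ell_i+1)e^{4s^2\ell_i}\le(1+n/m)^m e^{2ns^2}.$$

The sum $2\sum_i\ell_ic_i$ differs from $\sum_in_ic_i$ by at most $2m$. The latter is a sum of $n$ independent variables in $[0,2]$, each with mean $c(\Psi U)$. Hoeffding's lemma therefore gives, for $|s|\le1/2$,

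$$\mathbb E\,e^{s(S-n\,c(\Psi U))}\le[e(1+n/m)]^m\,e^{5ns^2/2}. \tag{5}$$

Let $E_U(o)$ be the effects of this whole procedure, with outcomes $o$. Define

$$G^\pm_{U,W}=\sum_oE_U(o)\exp\Big\{\pm\theta n\Big[\frac{4S(o)}n+\mathrm{Tr}\,W(\mathbb 1-4UU^\dagger)\Big]\Big\}.$$

The inequality $1+\ln x\le\theta^2x+2\ln(1/\theta)$ implies $m\ln[e(1+n/m)]\le n\theta^2+L$. Thus Eq. (5) with $s=\pm4\theta$ yields

$$\langle G^\pm_{U,W}\rangle\le\exp\big[\pm\theta nf(U,W)+41n\theta^2+L\big]. \tag{6}$$

We shall use Choi's inequality [16]: $\Phi(X)^{-1}\le\Phi(X^{-1})$ for any unital positive map $\Phi$ and any $X>0$. It gives $(G^-_{U,W})^{-1}\le G^+_{U,W}$.

**Step 2: all $U$ and $W$ at once.** Take a $\theta/48$-net $\mathcal U'\subset\mathcal U$ in operator norm and a $\theta/3$-net $\mathcal W'\subset\mathcal W$ in trace norm. By the usual volume bound, each can be chosen with at most $e^L$ elements. By Eq. (2), $f$ is $48$-Lipschitz in $U$, and it is $3$-Lipschitz in $W$. Lemma 1 therefore has two consequences:

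- For each $W\in\mathcal W'$ there is a $U_W\in\mathcal U'$ with $f(U_W,W)\le C_N(\varrho)+\theta$.
- There is a $W_*\in\mathcal W'$ with $f(U,W_*)\ge C_N(\varrho)-\theta$ for all $U\in\mathcal U$.

The measurements belonging to different $U$ are incompatible, so we combine them as operators. Sums of test operators appear in the quantum OR bound [17]; here we nest two such sums:

$$Z=\sum_{W\in\mathcal W'}\Big(\sum_{U\in\mathcal U'}G^-_{U,W}\Big)^{-1}. \tag{7}$$

This operator does not depend on $\Psi$. Dropping terms, and using that inversion reverses the operator order, we get

$$Z\le\sum_{W\in\mathcal W'}G^+_{U_W,W},\qquad Z^{-1}\le\sum_{U\in\mathcal U'}G^-_{U,W_*}. \tag{8}$$

With Eq. (6), this shows that for every purification of $\varrho$,

$$\langle Z^{\pm1}\rangle\le\exp\big[\pm\theta nC_N(\varrho)+42n\theta^2+2L\big]. \tag{9}$$

**Step 3: removing the reference.** We use the random purification channel [10, 18], whose construction we recall. Schur–Weyl duality gives

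$$\mathcal H^{\otimes n}=\bigoplus_\lambda\mathcal V_\lambda(\mathcal H)\otimes[\lambda],\qquad \mathrm{Sym}^n(\mathcal H\otimes\mathbb C^r)=\bigoplus_\lambda\mathcal V_\lambda(\mathcal H)\otimes\mathcal V_\lambda(\mathbb C^r).$$

Here $[\lambda]$ and $\mathcal V_\lambda$ are irreducible representations of the symmetric and unitary groups, and the second sum runs over Young diagrams with at most $r$ rows. Let $P_r$ project onto these diagrams in $\mathcal H^{\otimes n}$.

The map $\Lambda$ measures $\lambda$, keeps only diagrams with at most $r$ rows, discards $[\lambda]$, and appends the maximally mixed state of $\mathcal V_\lambda(\mathbb C^r)$. It is completely positive and preserves the trace on the range of $P_r$. Writing $\mathrm{Tr}_{\rm ref}$ for the trace over the references, it has two properties.

(a) $\mathrm{Tr}_{\rm ref}\Lambda(\omega)=P_r\bar\omega$, where $\bar\omega$ is the average of $\omega$ over permutations of the copies.

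(b) Let $\tau$ be supported on $\mathrm{Sym}^n(\mathcal H\otimes\mathbb C^r)$, possibly tensored with a further system. If $\tau$ commutes with $V^{\otimes n}$ for all unitaries $V$ on the reference, then $\tau=(\Lambda\otimes\mathrm{id})(\mathrm{Tr}_{\rm ref}\tau)$.

Property (a) follows from the definition. For (b), Schur's lemma forces $\tau$ to be block diagonal in $\lambda$ and maximally mixed on each $\mathcal V_\lambda(\mathbb C^r)$.

By (b), $\Lambda(\varrho^{\otimes n})$ is the Haar average of $|\Psi V\rangle\langle\Psi V|^{\otimes n}$, a mixture of $n$-fold copies of purifications of $\varrho$. In particular, $\varrho^{\otimes n}$ is supported on the range of $P_r$. On that range define

$$A=\Lambda^\dagger(Z^{-1}),\qquad\hat C=-\frac1{\theta n}\ln A . \tag{10}$$

The orthogonal complement can be given a separate outcome, which certifies that the rank exceeds $r$.

Choi's inequality gives $A^{-1}\le\Lambda^\dagger(Z)$. Averaging Eq. (9) over purifications, we obtain

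$$\mathrm{Tr}\big[\varrho^{\otimes n}e^{\pm\theta n(\hat C-C_N(\varrho))}\big]\le e^{42n\theta^2+2L}. \tag{11}$$

By Markov's inequality, an error of at least $\varepsilon=50\theta$ has probability at most $2e^{-8n\theta^2+2L}$. For the stated $n$, this is at most $\eta$. ∎

The proof uses nothing about $\Pi$ except that it is a projector on two copies. It therefore also covers the measures obtained by testing the symmetry of only some of the subsystems.

*States close to rank $r$.*— The rank assumption need only hold approximately.

**Theorem 2.** There is an absolute constant $\alpha_0>0$ with the following property. For $0<\varepsilon\le1$, one observable on $O(r^2\varepsilon^{-2}\ln(2/\varepsilon))$ copies yields $C_N(\varrho)$ to within $\varepsilon$, with probability at least $2/3$, for every $\varrho$ whose eigenvalues beyond the $r$ largest sum to

$$\delta\le\frac{\alpha_0\,\varepsilon^2}{\ln(2r/\varepsilon)}.$$

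*Proof.* Now let $\theta=\varepsilon/100$, with $L$ and $A$ defined from $\theta$ as before and $A$ extended by zero. Put

$$t=\frac{\alpha\theta^2}{\ln(r/\theta)},\qquad n=\lceil\max(L/\theta^2,1/t)\rceil,\qquad b=\lceil tn\rceil\le2tn,$$

where $\alpha$ is a small absolute constant. Choose $\alpha_0$ so that $\delta\le t/20$. On $n+b$ copies we measure $-(\theta n)^{-1}\ln\mathcal A$, where $\mathcal A=\sum_TA_T$ is the sum of $A$ over all sets $T$ of $n$ copies. The eigenvalue 0 of $\mathcal A$ is read as the outcome $+\infty$.

Write $\varrho=(1-\delta)\varrho_r+\delta\varrho'$, where $\varrho_r$ is the normalized truncation and the two supports are orthogonal. Applying Eqs. (2) and (3) with $\Psi=\sqrt\varrho$ and $\Psi=\sqrt{\varrho_r}$ gives

$$|C_N(\varrho)-C_N(\varrho_r)|\le4\|\sqrt\varrho-\sqrt{\varrho_r}\|_2\le4\sqrt{2\delta}\le\varepsilon/2 .$$

The state $\varrho^{\otimes(n+b)}$ is a mixture of products in which each copy is either $\varrho_r$ ("good") or $\varrho'$ ("bad"). By Markov's inequality, there are more than $b$ bad copies with probability at most $(n+b)\delta/b\le1/10$. Fix a product with at most $b$ bad copies. It suffices to show that an error of $50\theta$ relative to $C_N(\varrho_r)$ is unlikely in either direction.

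**Overestimates.** Choose $T$ with only good copies, and let $\Theta$ project onto the eigenvalues of $\mathcal A$ that are at most $a$. For $v$ in the support of $A_T$, the Cauchy–Schwarz inequality and $A_T\le\mathcal A$ give

$$\|\Theta v\|^4=|\langle\Theta v|v\rangle|^2\le a\|\Theta v\|^2\langle v|A_T^{-1}|v\rangle .$$

So $\Theta$ has probability at most $a\,\mathrm{Tr}(\varrho_r^{\otimes n}A^{-1})$. By Eq. (11), an overestimate by $50\theta$ has probability at most $e^{-8n\theta^2+2L}$.

**Underestimates.** Let $T$ contain $q\le b$ bad copies. Let $\omega$ be the state on $T$, and put $\tau=\Lambda(\omega)$. For a set $J$ of $q$ positions, let $D_J$ project the systems in $J$ onto the support of $\varrho'$ and the others onto that of $\varrho_r$. By (a), $\mathrm{Tr}_{\rm ref}\tau\le\bar\omega$. Hence $\tau$ is supported on $\sum_JD_J$, and the pinching inequality gives $\tau\le\binom nq\sum_JD_J\tau D_J$.

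Trace the references in $J$ out of $D_J\tau D_J$. The result satisfies the hypotheses of (b) on the other $n-q$ copies, and its marginal on the systems is at most

$$D_J\bar\omega D_J=\tbinom nq^{-1}\varrho_r^{\otimes(n-q)}\otimes\varrho'^{\otimes q}.$$

Every positive bipartite operator obeys $X_{12}\le d_2\,X_1\otimes\mathbb 1_2$, where $d_2$ is the dimension of the second factor. Therefore

$$\tau\le r^{2q}\sum_J\Lambda\big(\varrho_r^{\otimes(n-q)}\big)_{J^c}\otimes\big(\varrho'\otimes\mathbb 1/r\big)^{\otimes q}_J .$$

Each summand is a mixture of product states in which $n-q$ copies carry the same purification of $\varrho_r$. Repeat Step 1 for such a state, with $s=-4\theta$. The statistic $S$ can only decrease if we omit the pairs that contain a bad copy. The bad copies then remove at most $2q$ terms, each at most 2, from $\sum_in_ic_i$. So Eq. (5) holds with an extra factor $e^{4|s|q}\le e^{2q}$, and so does the bound on $\langle Z^{-1}\rangle$ in Eq. (9).

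Summing over $J$ and $T$, and using $\binom nq\le\binom{n+b}b\le[e(1+n/b)]^b$, we bound the expectation of $\mathcal A$ by

$$[e^2r(1+n/b)]^{2b}\exp\big[-\theta nC_N(\varrho_r)+42n\theta^2+2L\big].$$

The logarithm of the prefactor is at most $4tn\ln(2e^2r/t)$, which is at most $n\theta^2$ for small enough $\alpha$. An underestimate by $50\theta$ thus has probability at most $e^{-7n\theta^2+2L}$.

Since $n\theta^2\ge L$, the total failure probability is at most $1/10+2e^{-5L}<1/3$. ∎

*Optimality of the number of copies.*— Wang [19, Theorem 5.14] proved the following bound for arbitrary collective measurements; see also [20]. Let $d$ be sufficiently large and let $\varepsilon$ be below an absolute constant. Estimating $\frac12\|\sigma-\mathbb 1/d\|_1$ for an unknown $d$-dimensional state $\sigma$, to accuracy $\varepsilon$ and with probability $2/3$, requires

$$\Omega\!\left(\frac{d^2}{\varepsilon^2\ln^2d\,\max\{1,\varepsilon^2\ln^2d\}}\right) \tag{12}$$

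copies.

**Theorem 3.** In the same range of parameters, and for every $N\ge2$, any procedure that estimates the concurrence of all states of rank at most $r$, in all local dimensions, needs the number of copies (12) with $d=\lfloor r/2\rfloor$. In particular, it needs $\Omega(r^2/(\varepsilon^2\ln^4r))$ copies.

*Proof.* We use flagged Bell states, as in the theory of private states [21]. Let $\Phi_\pm$ project onto $(|00\rangle\pm|11\rangle)/\sqrt2$, and consider

$$\varrho_\sigma=\tfrac12\,\sigma\otimes\Phi_++\tfrac12\,(\mathbb 1/d)\otimes\Phi_- .$$

The first party holds $\mathbb C^d$ and one qubit, and the second party holds the other qubit. Any further parties hold fixed pure states. The state $\varrho_\sigma$ has rank at most $2d$, and one copy of it can be prepared from one copy of $\sigma$.

Every vector in its support has the form $v=x\otimes|00\rangle+y\otimes|11\rangle$, for which $c(v)=2\|x\|\|y\|$. Every decomposition satisfies $\sum_ix_iy_i^\dagger=(\sigma-\mathbb 1/d)/4$. The triangle inequality for the trace norm gives $C_N(\varrho_\sigma)\ge\frac12\|\sigma-\mathbb 1/d\|_1$.

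Conversely, an eigenvector of $\sigma$ with eigenvalue $\mu$ contributes the block $(\mu\Phi_++\Phi_-/d)/2$. This block is a multiple of the separable operator $\Phi_++\Phi_-$, plus one Bell state with weight $|\mu-1/d|/2$. Summing over the eigenvectors shows that

$$C_N(\varrho_\sigma)=\tfrac12\|\sigma-\mathbb 1/d\|_1 ,$$

and the bound (12) applies. ∎

*$C_N$ in terms of factorizable observables.*— The observable (10) acts jointly on the subsystems. We now show that local measurements also suffice, at a cost that is again independent of the size of the system.

For integers $a\ge0$ and $k\ge2a$ and a permutation $\pi$ of $k$ copies, define

$$O=(\Pi^{\otimes a}\otimes\mathbb 1)\,\pi=\bigotimes_{j=1}^N\big[\big((P_+^j)^{\otimes a}\otimes\mathbb 1\big)\,\pi^j\big], \tag{13}$$

where $\pi^j$ permutes the copies of subsystem $j$. Each factor is a uniform average of $2^a$ permutation operators. Party $j$ can pick one of these at random and measure it, obtaining a root of unity. The product of the $N$ results has modulus one and mean $\mathrm{Tr}(O\varrho^{\otimes k})$. This is the known way of measuring local-unitary invariants through permutations [22], and it needs no communication before the results are multiplied.

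**Theorem 4.** For every $r$ there are triples $(a_l,k_l,\pi_l)$, $l=1,\dots,s$, and a function $g_r$, all depending on $r$ alone, such that the associated operators (13) satisfy

$$C_N(\varrho)=g_r\big(\mathrm{Tr}\,O_1\varrho^{\otimes k_1},\dots,\mathrm{Tr}\,O_s\varrho^{\otimes k_s}\big) \tag{14}$$

for all $N$, all local dimensions and all $\varrho$ of rank at most $r$. Moreover, there are constants $\kappa_r$ and $\nu_r$ such that $\kappa_r\varepsilon^{-2\nu_r}$ repetitions of one fixed local measurement give $C_N(\varrho)$ to within $\varepsilon\le1$, with probability at least $2/3$.

*Proof.* Associate with $\Psi:\mathbb C^r\to\mathcal H$ the pair $z=(R,Q)$, where

$$R=\Psi^\dagger\Psi,\qquad Q=(\Psi\otimes\Psi)^\dagger\,\Pi\,(\Psi\otimes\Psi).$$

It lies in the compact semialgebraic set $\mathcal X=\{R\ge0,\ \mathrm{Tr}R=1,\ 0\le Q\le R\otimes R\}$, which depends only on $r$. Since

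$$c(\Psi u)=2\sqrt{\langle u|R|u\rangle^2-\langle u\otimes u|Q|u\otimes u\rangle},$$

Lemma 1 expresses $C_N(\varrho)$ as a function $\Gamma(z)$ defined on all of $\mathcal X$. As a max-min of a continuous semialgebraic function over compact semialgebraic sets, $\Gamma$ is continuous and semialgebraic. It is also invariant under unitary changes of basis of $\mathbb C^r$.

By Schur–Weyl duality, the polynomials in $z$ with this invariance are spanned by

$$I_{a,k,\pi}(z)=\mathrm{Tr}\big[\pi\,(Q^{\otimes a}\otimes R^{\otimes(k-2a)})\big]=\mathrm{Tr}\big[(\Pi^{\otimes a}\otimes\mathbb 1)\,\pi\,\varrho^{\otimes k}\big].$$

The second equality uses $\Psi^{\otimes k}\pi=\pi\Psi^{\otimes k}$. Invariant polynomials separate the orbits of a compact group. By Hilbert's basis theorem, the ideal generated by all differences $I_{a,k,\pi}(z)-I_{a,k,\pi}(z')$ is generated by finitely many of them. Collect the corresponding invariants in a vector $I(z)$. Then $I(z)=I(z')$ implies $\Gamma(z)=\Gamma(z')$, which proves Eq. (14).

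Łojasiewicz's inequality [23, Corollary 2.6.7] states that if $F$ and $G$ are continuous semialgebraic functions on a compact semialgebraic set, and $G$ vanishes wherever $F$ does, then $|G|^\nu\le\kappa|F|$ for some $\nu$ and $\kappa$. On $\mathcal X\times\mathcal X$ it gives

$$|\Gamma(z)-\Gamma(z')|^\nu\le\kappa\,\|I(z)-I(z')\| .$$

In each repetition, measure the $s$ operators on disjoint groups of copies. By Chebyshev's inequality, $O(s\kappa^2\varepsilon^{-2\nu})$ repetitions estimate $I(z)$ to within $\varepsilon^\nu/(2\kappa)$ with probability at least $2/3$. Choose $z'\in\mathcal X$ with $I(z')$ closest to the estimate. Then $\|I(z)-I(z')\|\le\varepsilon^\nu/\kappa$, so $\Gamma(z')$ is within $\varepsilon$ of $C_N(\varrho)$. ∎

For $r=1$ we have $R=1$, the only invariant needed is $Q=\mathrm{Tr}(\Pi\varrho^{\otimes2})$, and Eq. (14) reduces to Eq. (1).

*Application to photon and trapped-ion experiments.*— Theorem 4 requires gates only among the copies of one subsystem. For qubits, measuring a transposition is the singlet–triplet discrimination used in [4] and proposed for ions in [3]. A longer cycle can be measured by phase estimation of the cyclic shift. Our proof, however, gives no explicit bounds on $s$, $k_l$, $\kappa_r$ or $\nu_r$.

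Theorems 1 and 2 concern the number of copies only. Their constants are not optimized, and we do not claim an efficient circuit for the observable (10).

*Summary.*— The concurrence of a state of rank $r$, or close to rank $r$, can be measured directly with order $r^2/\varepsilon^2$ copies, up to logarithms, for any number of subsystems of any finite dimension. No measurement does better in the worst case by more than logarithmic factors. At fixed rank, a single local measurement setting also suffices, at a cost independent of the system size. Whether local measurements can achieve a cost polynomial in $r$ remains open.
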